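# A short proof that 3n − 2 matchings of size n have a rainbow matching of size n

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aharoni, Berger, Chudnovsky, Howard and Seymour proved that any $3n-2$ matchings of size $n$ in a graph have a rainbow matching of size $n$. We give a short proof from the definitions. Its main step is to check that two alternating paths are disjoint. It uses no structure theorem, blossoms, contraction or topology.

## 1. Introduction

Let $M_1,\dots,M_m$ be matchings in a graph, not necessarily distinct or disjoint. A set of edges is *rainbow* if its edges can be assigned distinct indices $i$ so that each edge lies in the corresponding $M_i$.

**Theorem** (Aharoni, Berger, Chudnovsky, Howard and Seymour [2]). *Any $3n-2$ matchings of size $n$ in any graph have a rainbow matching of size $n$.*

In bipartite graphs $2n-1$ matchings suffice, and this is sharp (Drisko [6], Aharoni and Berger [1]). It is conjectured in [2], following Barát, Gyárfás and Sárközy [4], that $2n$ suffice in all graphs. The best bound I know of is $3n-3$ for $n\ge3$, due to Aharoni, Briggs, Kim and Kim [3].

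### Previous proofs

I know of three proofs of the theorem.

1. The original proof [2] shows that every augmenting path contains an "enriching" edge, one whose addition enlarges the set of vertices reachable by odd alternating paths. That lemma takes up most of the paper. Its proof invokes the Gallai–Edmonds structure theorem, refines the decomposition, describes the reachable vertices in terms of it, and then routes paths through factor-critical components case by case.

2. Holmsen and Lee [7] deduce the theorem from the vanishing of certain homology groups of the complex of graphs with bounded matching number. They use discrete Morse theory and the Gallai–Edmonds theorem.

3. Aharoni, Briggs, Kim and Kim [3] avoid the Gallai–Edmonds theorem by an induction that also classifies the extremal families of augmenting paths. For the bound $3n-2$ alone, the classification can be dropped. What remains is a recursive blossom argument. One deletes a vertex, truncates the paths, and applies induction to find a rainbow odd cycle. One then contracts the cycle, modifies the paths again, counts the colours lost, applies induction a second time, and lifts the resulting path back through the cycle.

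### What is new

We keep the greedy scheme of [2]. The statement of the lemma below is essentially Lemma 3.1 of the arXiv version of that paper, and the deduction in Section 3 is also theirs.

The new contribution is a direct proof of the lemma, which replaces all the structure theory in [2]. We specify an edge of the augmenting path and show that it is enriching by joining two disjoint paths through it. In contrast with [3], there is no recursion, the graph and the matching are never modified, odd cycles are never considered, and colours appear only in the final count.

We use two standard devices: taking the symmetric difference of two matchings, as in Berge [5], and switching from one alternating path to another at their first common vertex. No outside result is assumed. We do not improve the bound or reprove the refinement to $3n-3$.

## 2. The lemma

Fix a matching $F$. A vertex is *free* if $F$ does not cover it. If $vw\in F$, then $w$ is the *mate* of $v$. Paths have no repeated vertices.

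For a set $K$ of edges, a *$K$-path* is a path that starts at a free vertex and whose edges lie alternately in $K\setminus F$ and in $F$. It is *even* or *odd* according to its number of edges. In particular, a single free vertex is an even $K$-path. Put

$$O(K)=\{v:\text{ some odd $K$-path ends at } v\}.$$

An even $K$-path contains the mate of each of its non-free vertices. Hence an odd $K$-path ending at a non-free vertex $v$ does not contain the mate of $v$, and can be extended to it. Thus:

$$\text{if the mate of } w \text{ lies in } O(K), \text{ then some even $K$-path ends at } w. \tag{$*$}$$

**Lemma.** *Suppose that $O(K)$ contains no free vertex, and let $M$ be a matching with $|M|>|F|$. Then $O(K\cup\{e\})\supsetneq O(K)$ for some $e\in M$.*

**Proof.** Write $O=O(K)$.

*Choosing the edge.* Some component of $M\triangle F$ has more edges in $M$ than in $F$. It is a path

$$u_0\,v_0\,u_1\,v_1\cdots u_r\,v_r,\qquad u_tv_t\in M,\quad v_{t-1}u_t\in F,$$

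whose ends are free and therefore not in $O$. Let $j$ be least with $v_j\notin O$, and let $i\le j$ be greatest with $u_i\notin O$. Let $L$ be the subpath from $u_i$ to $v_j$. Every vertex of $L$ other than $v_j$ either is $u_0$ or has its mate in $O$. By $(*)$, each of these vertices is the end of an even $K$-path.

Take a shortest $K$-path ending in $\{u_i,v_j\}$. Call its last vertex $a$, and call the other end of $L$ $b$. This $K$-path avoids $b$ by minimality, and it is even because $a\notin O$. So the set

$$X=\{v:\text{ some even $K$-path avoiding $b$ ends at } v\}$$

contains $a$ but not $b$. Hence $L$ has an edge $xy$ with $x\in X$ and $y\notin X$. We show that $e=xy$ works.

*Two paths.* Let $P$ be an even $K$-path to $x$ that avoids $b$.

If $y=b$, let $T$ be the one-vertex path $b$. Otherwise $y$ is an inner vertex of $L$, so some even $K$-path ends at $y$. That path visits $b$, since $y\notin X$, and it does so after an even number of steps, since $b\notin O$. Let $T$ be its part from $b$ to $y$.

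In both cases $T$ has even length, and its edges, read from $b$, lie alternately in $K\setminus F$ and in $F$.

*The paths $P$ and $T$ are disjoint.* Suppose not, and let $z$ be the first vertex of $P$ on $T$. Since $z\ne b$, the path $T$ contains an edge $zz'\in F$. So $z$ is not free, and by the choice of $z$ the path $P$ does not arrive at $z$ from $z'$. It therefore arrives by an edge of $K\setminus F$.

Follow $P$ up to $z$, and then follow $T$, starting with the edge $zz'$, to an end of $T$. This gives a $K$-path.

- If it ends at $b$, it is odd, contradicting $b\notin O$.
- If it ends at $y$, it is even and avoids $b$, contradicting $y\notin X$.

*Joining the paths.* Since $y$ is not on $P$, it is not the mate of $x$. Thus $xy\in M\setminus F$. Now $P$, followed by $xy$, followed by $T$ reversed, is an odd $(K\cup\{xy\})$-path ending at $b$. So $O(K\cup\{xy\})$ contains both $O$ and the new vertex $b$. ∎

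## 3. Proof of the theorem

Let $F$ be a largest rainbow matching, and suppose that $k=|F|<n$. The number of given matchings not assigned to an edge of $F$ is $3n-2-k\ge 2k+1$. Call $2k+1$ of them $M_1,\dots,M_{2k+1}$.

If $K$ is formed by choosing at most one edge from each of these, then $O(K)$ contains no free vertex. Indeed, an odd $K$-path $R$ ending at a free vertex would give a rainbow matching $F\triangle E(R)$ of size $k+1$.

So we may start with $K=\emptyset$ and apply the lemma to $M_1,\dots,M_{2k+1}$ in turn, each time adding to $K$ the edge it provides. The set $O(K)$ grows at every step, so finally $|O(K)|\ge 2k+1$. But $O(K)$ contains no free vertex, and only $2k$ vertices are not free. This is a contradiction. ∎

## 4. A remark

The same argument gives the cooperative form of the theorem, proved in [3, Section 4]: *for $t\ge0$, any $3n-2+t$ sets of edges, every $t+1$ of which have a matching of size $n$ in their union, have a rainbow matching of size $n$.*

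Take $F$ and $k<n$ as above. Before each of the $2k+1$ steps, at most $3k\le 3n-3$ of the sets have been assigned to edges of $F\cup K$. At least $t+1$ sets therefore remain, and their union contains a matching $M$ of size $n$. Add to $K$ the edge of $M$ given by the lemma, and assign to it a remaining set that contains it. The same contradiction follows.
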